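# A short proof of the bound on maximal groups of moving entities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Goethem, van Kreveld, Löffler, Speckmann and Staals bound the number and total complexity of the distinct maximal groups of $n$ entities moving on a line, over all parameter values, by $O(|\mathcal A|n^2)$. Here $\mathcal A$ is the arrangement of the trajectories. We give a short, self-contained proof that charges each trapezoid of a group to the highest boundary point beneath it. The proof needs no Reeb graphs and no general position, and it covers a case that the original argument misses. The same charging gives their bound in $\mathbb R^d$ and an algorithm based on sorting.

## 1. Definitions and results

A set $X$ of $n$ entities moves in $\mathbb R^d$ during $[0,T]$, each along a piecewise-linear trajectory with at most $\tau$ edges. At time $t$, join two entities if their distance is at most $\varepsilon$. A nonempty set $G\subseteq X$ is *connected at* $(t,\varepsilon)$ if it lies in one component of this graph on $X$.

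We draw $t$ horizontally and call $\varepsilon$ the *height*. Let $A_G$ be the set of points of the half-strip $[0,T]\times[0,\infty)$ at which $G$ is connected. It is the region on and above the graph of a continuous function $f_G$.

A *chord* of $G$ is a maximal horizontal segment in $A_G$, possibly a single point. It is *dominated* if it lies in $A_H$ for some $H\supsetneq G$. Chords of different sets count as different. The maximal $(m,\varepsilon,\delta)$-groups of Buchin et al. [2] are exactly the undominated chords at height $\varepsilon$ with $|G|\ge m$ and length at least $\delta$.

Following [1], cut $A_G$ along the chords through the local maxima of $f_G$ in $(0,T)$, strict or not. Cut it also wherever the chords change between dominated and undominated. Each undominated piece is one *distinct maximal group*, and we call the piece its *polygon*. Its *region* in parameter space consists of all $(t,m,\varepsilon,\delta)$ such that $(t,\varepsilon)$ is in the polygon, $m\le|G|$, and $\delta$ is at most the length of the chord through $(t,\varepsilon)$.

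Our subject is the main theorem of [1].

**Theorem 1** ([1, Theorem 8]). *Let $d=1$, and let $|\mathcal A|=O(\tau n^2)$ be the complexity of the trajectory arrangement. The number of distinct maximal groups, and the total complexity of their regions in parameter space, are $O(|\mathcal A|n^2)=O(\tau n^4)$.*

**Previous work.** For fixed $\varepsilon$, Buchin et al. [2] proved that the maximum number of maximal groups is $\Theta(\tau n^3)$. The lower bound holds even on the line [1].

The only proof of Theorem 1 that I know is the one in [1]. It assumes general position and bounds an arrangement of distance functions by charging pairs of faces of equal height. It then imports a lemma on Reeb graphs from [2] to assign $O(n)$ polygons to each vertex. Finally, it follows the deformation of the polygons as $\delta$ grows.

**What is new.** Section 2 proves Theorem 1 in full, without citing any result. We keep the arrangement of distance functions from [1]. The new step is to count trapezoids by the highest boundary point beneath them. This one count bounds the number of groups and their complexity in all four parameters. In place of Reeb graphs we use only that a refining sequence of partitions has fewer than $2n$ classes. Degenerate inputs need no separate treatment.

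The remaining sections are not needed for Theorem 1.

- Section 3 shows that one vertex can create $\Theta(n^2)$ polygons. Thus the new proof also closes a gap in the original.
- Section 4 proves the bound of [1] in $\mathbb R^d$, whose original proof relies on the same step.
- Section 5 turns the proof into an algorithm.

We do not revisit the lower bounds or query structures of [1].

## 2. Proof of Theorem 1

### Step 1. Few chords meet a point

**Lemma 2.** *For any point $p$, at most $2n$ undominated chords start at $p$, at most $2n$ end at $p$, and at most $4n^2$ contain $p$.*

*Proof.* For a horizontal segment $\sigma$, being connected at every point of $\sigma$ is an equivalence relation on $X$. Call its classes the *$\sigma$-classes*. A chord $\sigma$ of $G$ is undominated exactly when $G$ is a $\sigma$-class.

As a segment grows from $p$ to the right, its partition only gets finer, so fewer than $2n$ different classes ever appear. The same holds to the left. If $\sigma$ contains $p$, each $\sigma$-class is the intersection of a class of the left part of $\sigma$ with a class of the right part. Finally, each set has at most one chord containing $p$. ∎

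The linear bounds were proved in [2] by unfolding a Reeb graph. Viewing groups through partitions is also the approach of Kim and Mémoli [3].

### Step 2. All boundaries lie in a small graph

Whenever one edge of $\mathcal A$ lies directly above another during a maximal time interval of positive length, draw the graph of their distance over that interval. Call this closed segment a *gap*. A gap begins when one of its two edges begins, so there are at most $2|\mathcal A|$ gaps.

The entities on each side of a gap stay the same throughout it. The gap *separates* $G$ if $G$ has members on both sides. Since the entities lie on a line,

$$f_G\text{ is the upper envelope of }0\text{ and the gaps that separate }G. \tag{1}$$

Let $\Gamma$ be the plane graph formed by the gaps and the three sides of the half-strip. Just after a gap begins, fewer than $n$ others are present. So $O(|\mathcal A|n)$ pairs of gaps overlap in time, and $\Gamma$ has $E=O(|\mathcal A|n)$ edges. By (1), every boundary $\partial A_H$ is a path in $\Gamma$. Hence

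$$\text{an edge of }\Gamma\text{ with an interior point in }A_H\text{ lies entirely in }A_H. \tag{2}$$

Call a point $(t,y)$ with $0<t<T$ a *peak* if some $f_G$ equals $y$ at $t$, is less than $y$ just before $t$, and is at most $y$ just after $t$. The gap along which $f_G$ rises into a peak must end there, since otherwise (1) would force $f_G$ higher. So the number of peaks is $P\le2|\mathcal A|$.

### Step 3. Charge to the highest point beneath

From the two ends of a chord of $G$, the boundary $\partial A_G$ continues upward along edges $e$ and $e'$ of $\Gamma$. Call $(G,e,e')$ the *type* of the chord.

Let $\gamma$ be the part of $\partial A_G$ between the lower ends of $e$ and $e'$, and let $y$ be its greatest height. Let $z\le\infty$ be the smaller of the heights of the upper ends of $e$ and $e'$. The chords of this type are precisely the horizontal segments from $e$ to $e'$ at heights in $[y,z)$.

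Suppose one of these chords, at a height above $y$, lies in $A_H$. Then $e$ and $e'$ lie in $A_H$ by (2). So do all higher chords of the type, because $A_H$ is closed upward. Also, if the chord at height $y$ is undominated, so are those slightly higher, because every $A_H$ is closed.

Hence the undominated chords of a type, if there are any, fill one *trapezoid*, up to its boundary. It extends from height $y$ to some height $z'\in(y,z]$. No cut meets its interior. Every polygon is therefore a stack of trapezoids, and each trapezoid is used once.

Fix $\eta>0$ smaller than the height of every trapezoid. Identify each trapezoid by its chord at height $y+\eta$.

- If an end of $\gamma$ has height $y$, this chord starts or ends on an edge of $\Gamma$, at height $\eta$ above that edge's lower end. There are at most $E$ such points.
- Otherwise the leftmost highest point of $\gamma$ is a peak, and the chord contains the point $\eta$ above it. There are $P$ such points.

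By Lemma 2,

$$\#\text{trapezoids}\ \le\ 4nE+4n^2P. \tag{3}$$

By Step 2, this is $O(|\mathcal A|n^2)$.

Finally, let a trapezoid have sides $t=\ell(\varepsilon)$ and $t=r(\varepsilon)$. Up to boundary, its part of the region in parameter space is the polyhedron

$$y\le\varepsilon\le z',\qquad \ell(\varepsilon)\le t\le r(\varepsilon),\qquad 1\le m\le|G|,\qquad 0\le\delta\le r(\varepsilon)-\ell(\varepsilon).$$

It has constant complexity, and the polyhedra of one group occupy consecutive ranges of $\varepsilon$. So the total complexity is linear in the number of trapezoids. This proves Theorem 1. ∎

## 3. One peak can create quadratically many polygons

Let $1/2<c_1<\dots<c_k<1$. During the time interval $[-1,1]$, take $n=2k+2$ entities $a_k\le\dots\le a_0\le b_0\le\dots\le b_k$ with

$$b_0-a_0=1-|t|/2,\qquad b_i-b_{i-1}=c_i(1-t),\qquad a_{j-1}-a_j=c_j(1+t).$$

For $1\le i,j\le k$, let $G_{ij}$ consist of the entities from $a_j$ to $b_i$. Then $f_{G_{ij}}$ has a peak at $(0,1)$, and the chord through it spans $[1-1/c_i,\ 1/c_j-1]$. Adding any entity shortens this chord, so it is undominated. Thus $k^2$ polygons have $(0,1)$ in the interior of their bottom side. This persists under small perturbations.

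The proof of [1, Lemma 6] assumes that a group incident to a vertex starts or ends at that vertex's time. These groups do neither. Moreover, for $i,j<k$, both chords of $G_{ij}$ just below height $1$ are dominated, by $G_{ik}$ and $G_{kj}$ respectively. The Join event of [1, §3.2] extends only groups that are already maximal, so it does not create these polygons.

Theorem 1 survives because there are only $O(|\mathcal A|)$ peaks.

## 4. Higher dimensions

Let $\lambda_4(n)$ be the maximum length of a Davenport–Schinzel sequence of order $4$ on $n$ symbols, and let $\beta_4(n)=\lambda_4(n)/n$. We use the standard fact that the lower envelope of $O(n)$ continuous functions, each defined on an interval and crossing pairwise at most twice, has $O(\lambda_4(n))$ pieces [4].

**Theorem 3** ([1, Theorem 21]). *For fixed $d$, the number of distinct maximal groups and the total complexity of their polygons are $O(\tau n^4\beta_4(n))$.*

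*Proof.* The proof of (3) applies to any plane graph $\Gamma$ that contains all the boundaries $\partial A_G$ and whose edges are horizontal, vertical or strictly monotone. The trapezoids may now have curved sides. It remains to bound $E$ and $P$.

Split each pairwise distance function into $O(\tau)$ constant or strictly monotone arcs, each the square root of a polynomial of degree at most two. Two arcs meet at most twice, unless they lie on the same curve.

*Edges.* As in [1], we use Yao's cones [5]. Cover $\mathbb R^d\setminus\{0\}$ by $O(1)$ convex polyhedral cones of angular diameter less than $60^\circ$. For an entity $a$ and a cone $C$, let $N_{a,C}(t)$ be the distance from $a$ to the nearest entity in $a+C$, when there is one.

This function is the lower envelope of $O(\tau n)$ arcs, of which $O(n)$ are present at any time. Cutting time into $O(\tau)$ intervals that each meet $O(n)$ arcs shows that it has $O(\tau\lambda_4(n))$ pieces.

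A positive value of $f_G(t)$ is the distance between two entities $a,b$ that are not joined by a path of shorter links. It equals $N_{a,C}(t)$ for a cone with $b\in a+C$. Indeed, a nearer entity $c$ in that cone would satisfy $|ac|<|ab|$ and $|cb|<|ab|$.

So we may form $\Gamma$ from the sides of the half-strip and the $O(\tau n\lambda_4(n))$ pieces of all the $N_{a,C}$. Only $O(n)$ pieces are present at any time. As in Step 2, $E=O(\tau n^2\lambda_4(n))$.

*Peaks.* We show that $P=O(\tau n^2)$. The underlying idea, that a parametric minimum spanning tree exchanges an edge only for one of smaller slope, is standard; see [6], and [7] for related work on peaks.

Let $w_1(t)\le\dots\le w_{n-1}(t)$ be the edge lengths of a minimum spanning tree at time $t$. We track how many of these functions are strictly increasing. For a set $F$ of pairs, let $\operatorname{rk}F$ be $n$ minus the number of components of $(X,F)$. By Kruskal's algorithm, the number of $w_i(t)\le y$ is the rank of the set of pairs at distance at most $y$. The same holds with strict inequalities.

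Fix a point $v=(t,y)$ with $0<t<T$, and define four sets of pairs:

- $S$: distance less than $y$ at time $t$;
- $W$: distance at most $y$ at time $t$;
- $U$: distance less than $y$ just before $t$;
- $D$: distance at most $y$ just after $t$.

Then $S\subseteq U\cap D$ and $U\cup D\subseteq W$. Put $B_v=W\setminus(U\cup D)$. The distance of a pair in $B_v$ starts to increase at $v$, so $\sum_v|B_v|=O(\tau n^2)$.

Exactly $\operatorname{rk}U-\operatorname{rk}S$ of the $w_i$ rise into $v$, and exactly $\operatorname{rk}W-\operatorname{rk}D$ rise out of it. The net gain at $v$ is therefore at most

$$|B_v|+\bigl[\operatorname{rk}(U\cup D)+\operatorname{rk}S-\operatorname{rk}U-\operatorname{rk}D\bigr].$$

The bracket is at most $0$, by submodularity of rank.

If $v$ is a peak of $f_G$, then $G$ is connected by $U$ and by $D$, but not by $S$. Choose two members of $G$ in different components of $S$, and add this pair to $S$, $U$ and $D$. This raises the bracket by one, and submodularity still applies. So at a peak the bracket is at most $-1$.

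The net gains sum to at least $-(n-1)$. Hence $P\le n-1+\sum_v|B_v|=O(\tau n^2)$. Substituting the bounds on $E$ and $P$ into (3) proves the theorem. ∎

## 5. Computing the groups

The charging argument tells us where to look for groups. This gives the algorithmic result of [1, Theorem 16] without its event cases or dynamic set trees. We work on a real RAM.

**Theorem 4.** *For $d=1$, there is a representation of all distinct maximal groups, of size $O(|\mathcal A|n^2)$, from which each group's polygon and members can be reported in time linear in their size. It can be computed in $O(|\mathcal A|n^2\log^2n)$ time, plus the time to sort $O(|\mathcal A|n)$ heights once.*

The sweep in [1] also needs its events sorted by height, although it does not list this cost. The sort is absorbed in the main term whenever $\log\tau=O(n\log^2n)$.

*Proof.* The vertex times of $\mathcal A$ and $\Gamma$ cut time into $O(|\mathcal A|n)$ *slabs*. Build both arrangements slab by slab, sorting the entities and gaps afresh each time. For each slab, store the ranks of the entities and a range-maximum table over the gaps. This costs $O(n\log n)$ per slab. By (1), we can then find the edge carrying $f_{\{a,b\}}$ in a given slab in constant time.

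**The chord of a pair.** Suppose we want the chord of $\{a,b\}$ through a point $p$ in a known slab. Between consecutive vertex times of $\mathcal A$, the function $f_{\{a,b\}}$ is convex and there are $O(n^2)$ slabs. It therefore suffices to find, on each side of $p$, the nearest vertex time $\theta$ of $\mathcal A$ at which $f_{\{a,b\}}$ is higher than $p$. Binary search then locates the end of the chord in $O(\log n)$ time. If there is no such time, we search the $O(n)$ edges on that side of the half-strip.

We handle all query points in order of height. For each pair, keep a list of the times $\theta$, and delete $\theta$ when the height reaches $f_{\{a,b\}}(\theta)$. In a fixed list, deletions and queries for the nearest surviving positions take constant amortized time [8]. The nonzero values $f_{\{a,b\}}(\theta)$ are among $O(|\mathcal A|n)$ gap lengths. Sorting these together with the vertex heights of $\Gamma$ is the sort in the statement.

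**A probe.** Move horizontally to the right from $p$, and associate with each entity the sequence of components it visits, numbered along the line. Sort the entities lexicographically by these sequences, as is done for haplotype blocks in [9]. The sequences need not be written down. Two of them first differ when the two entities are first disconnected, so one comparison costs one pair query.

Cut the sorted array between neighbours, in the order in which they become disconnected. This lists, as subarrays, the fewer than $2n$ classes from the proof of Lemma 2. The chord of a class through $p$ is the intersection of the chords of its neighbouring pairs, or the full width for a singleton. It is undominated, since the class cannot be enlarged even on a part of it.

Thus one probe takes $O(n\log^2n)$ time and $O(n)$ space, and its output includes every undominated chord starting at $p$. A leftward probe is symmetric.

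To find all undominated chords containing $p$, probe leftward from $p$, and then rightward from the left end of each chord found. This suffices: if a chord of $G$ starts at $q$ and contains $p$, then the $qp$-class containing $G$ also has a chord starting at $q$.

**Where to probe.** Treat $\eta$ as a symbolic infinitesimal. Probe in both directions at every vertex of $\Gamma$, and on every non-horizontal edge at height difference $\eta$ from each end. Also find all undominated chords through the points of the half-strip lying $\eta$ above or below a gap endpoint. This makes $O(|\mathcal A|n)$ probes.

By Step 3, we find the chord at height $y+\eta$ of every trapezoid. The only unbounded trapezoid is the top one of $X$. For every other trapezoid we also find the chord at height $z'-\eta$.

This is clear if $z'=z$. Otherwise some $H\supsetneq G$ dominates all chords of the type above $z'$, and none at heights in $(y,z')$. The type $(H,e,e')$ then begins at height $z'$, which is above the lower ends of $e$ and $e'$. By Step 3 there is a peak between these edges at height $z'$, and the desired chord contains the point $\eta$ below it.

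**Assembly.** We give equal sets equal integer names by the doubling technique of [10]. Number the entities, and consider the dyadic ranges $R$ of these numbers. Within one probe, the nonempty sets $G\cap R$ are nested or disjoint, so there are fewer than $2|R|$ of them. They are subarrays of the probe's array restricted to $R$.

List these sets from large ranges to small, using prefix counts and removing duplicates. Then name them from small ranges to large, by radix sorting the pairs of names of their two halves over all probes. This takes $O(n\log^2n)$ time per probe in total.

Radix sort the chords found at perturbed heights by type. The lowest and highest chord of each type determine its trapezoid. Two trapezoids of the same set are consecutive in a polygon exactly when the top side of one is the bottom side of the other and this side is undominated. Such a side ends at a vertex of $\Gamma$, so it is among the chords found.

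Describe each side by its set, the rank of its height, and the vertices or edges containing its ends. One more radix sort finds the matches. Store each polygon explicitly, merging collinear edges, with a pointer to a subarray listing its members. The polygons and arrays take $O(|\mathcal A|n^2)$ space. ∎

## References

1. A. van Goethem, M. van Kreveld, M. Löffler, B. Speckmann, F. Staals. Grouping time-varying data for interactive exploration. *SoCG 2016*, LIPIcs 51, 61:1–61:16. Statement numbers refer to the full version, arXiv:1603.06252.
2. K. Buchin, M. Buchin, M. van Kreveld, B. Speckmann, F. Staals. Trajectory grouping structure. *J. Comput. Geom.* 6(1):75–98, 2015.
3. W. Kim, F. Mémoli. Extracting persistent clusters in dynamic data via Möbius inversion. arXiv:1712.04064.
4. M. Sharir, P. K. Agarwal. *Davenport–Schinzel Sequences and Their Geometric Applications*. Cambridge University Press, 1995.
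5. A. C. Yao. On constructing minimum spanning trees in $k$-dimensional spaces and related problems. *SIAM J. Comput.* 11(4):721–736, 1982.
6. D. Eppstein. Geometric lower bounds for parametric matroid optimization. *Discrete Comput. Geom.* 20:463–476, 1998.
7. N. Katoh, T. Tokuyama. Notes on computing peaks in $k$-levels and parametric spanning trees. arXiv:cs/0103024.
8. H. N. Gabow, R. E. Tarjan. A linear-time algorithm for a special case of disjoint set union. *J. Comput. Syst. Sci.* 30(2):209–221, 1985.
9. J. Alanko, H. Bannai, B. Cazaux, P. Peterlongo, J. Stoye. Finding all maximal perfect haplotype blocks in linear time. *Algorithms Mol. Biol.* 15:2, 2020.
10. R. M. Karp, R. E. Miller, A. L. Rosenberg. Rapid identification of repeated patterns in strings, trees and arrays. *STOC 1972*, 125–136.
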